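# Sturm global attractors without hyperbolicity: meanders and holomorphic strips

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the global attractor of every dissipative scalar parabolic equation
$$u_t=u_{xx}+f(x,u,u_x)$$
on the unit interval with Neumann boundary conditions. The dimension is arbitrary, and the equilibria need not be hyperbolic, isolated, or countable.

On the geometric side, the attractor is orbit equivalent to the translation flow on the holomorphic strips in $\mathbb C$ which are bounded by the shooting meander and the real axis. The link is provided by certain branched discs, called lunes:
$$\text{heteroclinic orbit}\iff\text{lune}\iff\text{holomorphic strip}.$$

On the combinatorial side, the attractor is determined up to orbit equivalence by the two boundary orders of the equilibria, together with one sign for each pair of consecutive equilibria. This extends the orbit equivalence theorem of Fiedler and Rocha from generic nonlinearities to all nonlinearities. In particular, compact analytic families contain only finitely many types of attractors. We also show that every hyperbolic Sturm attractor reappears, with time reversed, inside another one.

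## 1 Introduction

We study the equation
$$u_t=u_{xx}+f(x,u,u_x),\qquad 0<x<1,\tag{1.1}$$
with $u_x=0$ at $x=0,1$. Throughout, $f\in C^2$ is *dissipative*:
$$u f(x,u,0)<0\ \text{ for }|u|\ge K,\qquad |f(x,u,p)|\le C(|u|)(1+|p|^\kappa),\tag{1.2}$$
with $C$ locally bounded and $\kappa<2$. The semiflow on a phase space $X\subset C^1[0,1]$ then has a compact global attractor $\mathcal A_f$, called a *Sturm global attractor*. It consists of the bounded eternal solutions, which we identify with their values at $t=0$. The set $\mathcal E_f$ of equilibria consists of the Neumann solutions of
$$v_{xx}+f(x,v,v_x)=0.\tag{1.3}$$
Every other solution in $\mathcal A_f$ is a heteroclinic orbit $v_-\leadsto v_+$ between two equilibria. A $C^0$ *orbit equivalence* is a homeomorphism which maps orbits onto orbits and preserves the direction of time.

Much is known if all equilibria are hyperbolic. The flow is then Morse–Smale [He85, An86]. The orders of the equilibria at $x=0$ and at $x=1$ differ by the *Sturm permutation* of Fusco and Rocha [FuRo91]. This permutation decides which equilibria are connected [FiRo96]; see also [BrFi89, Wo02]. The permutations which occur are the dissipative Morse meanders [FiRo99]. Equal permutations give orbit equivalent attractors [FiRo00].

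Fiedler and Rocha went on to ask what these attractors look like. Closures of unstable manifolds are balls [FiRo15]. The resulting Thom–Smale complexes have been characterized in the plane [FiRo09] and for 3-balls [FiRo16, FiRo17]. In every dimension, a signed version of the complex determines the permutation [FiRo18]. The long-term aim stated in [FiRo16] is a geometric and combinatorial description of all Sturm attractors.

These results exclude every bifurcation point. For nonhyperbolic equilibria there are theorems on convergence [Ze68, Ma78] and on transversality [He85], but we know of no classification. General principles do not suggest one, since degenerate gradient flows can carry continuous moduli [Ta85].

In this paper we construct the attractor from the shooting curve of (1.3), in any dimension and without any genericity assumption.

Bounded eternal solutions obey $C^1$ bounds which depend only on the data in (1.2). After the usual cut-off we may therefore assume $f=-u$ for large $|u|+|p|$, without changing $\mathcal A_f$. Identify the phase plane of (1.3) with $\mathbb C$, by $\xi=v+\mathrm i v_x$. Let $\Psi_{x,y}:\mathbb C\to\mathbb C$ be the evolution of (1.3) from $x$ to $y$. It is an orientation preserving $C^2$ diffeomorphism. The *meander* is the properly embedded curve
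$$\mathcal M_f=\gamma(\mathbb R),\qquad \gamma(a):=\Psi_{0,1}(a).\tag{1.4}$$
The equilibria $v$ correspond to the points $\xi_v:=v(1)=\gamma(v(0))$ of $\mathcal M_f\cap\mathbb R$. These intersections may be tangencies, and they may fill intervals or Cantor sets.

Let $S=\{\zeta=t+\mathrm ix: t\in\mathbb R,\ 0\le x\le1\}$. Adding the two ends $t=\pm\infty$ gives a closed disc $\bar S$. We consider maps $W$ with the boundary conditions
$$W(t)\in\mathcal M_f,\qquad W(t+\mathrm i)\in\mathbb R,\qquad\text{for all } t\in\mathbb R.\tag{1.5}$$

**Definition 1.1.** A *holomorphic strip* is a continuous map $w:\bar S\to\mathbb C$ which is holomorphic in the interior and satisfies (1.5). Constants are allowed. The space $\mathcal H_f$ of holomorphic strips carries the topology of locally uniform convergence on $S$, and the translation flow $w\mapsto w(\cdot+s)$, $s\in\mathbb R$.

**Theorem 1.2.** *For every dissipative $f$ there is a $C^0$ orbit equivalence $\Phi:\mathcal A_f\to\mathcal H_f$. It maps each equilibrium $v$ to the constant $\xi_v$.*

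Thus the unstable set of $v$ consists of the strips with $w(-\infty)=\xi_v$. In the hyperbolic case these are the cells of the Thom–Smale complex. The orbits $v_-\leadsto v_+$ are the strips with $w(\pm\infty)=\xi_{v_\pm}$, up to translation.

**Definition 1.3.** The *boundary orders* $<_0$ and $<_1$ on $\mathcal E_f$ compare the values at $x=0$ and at $x=1$. A *gap* is a pair $v<_0v'$ with no equilibrium in between. Its *sign* is the constant sign of $\operatorname{Im}\gamma(a)$ for $v(0)<a<v'(0)$.

The sign can be read off near $v(0)$, so it does not depend on the cut-off.

**Theorem 1.4.** *Let $f$ and $g$ be dissipative, and let $\beta:\mathcal E_f\to\mathcal E_g$ be a bijection which preserves both boundary orders. Then $\beta$ extends to a $C^0$ orbit equivalence $\mathcal A_f\to\mathcal A_g$ if, and only if, it preserves the signs of all gaps.*

For hyperbolic equilibria the gap signs alternate, beginning with $+$, and we recover [FiRo00]. Our proof uses neither discretization nor homotopy nor structural stability.

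Both theorems rest on one observation. For $u\in\mathcal A_f$, shoot from every point of the graph of $u$ to the right boundary:
$$W_u(t+\mathrm ix):=\Psi_{x,1}\big(u(t,x)+\mathrm iu_x(t,x)\big).\tag{1.6}$$
The Neumann conditions give (1.5). Equation (1.1) gives $\partial_tW_u=D\Psi_{x,1}(u_t,u_{xt})$ and $\partial_xW_u=D\Psi_{x,1}(0,u_t)$. Hence
$$\det DW_u=\det D\Psi_{x,1}\cdot u_t^2\ \ge\ 0.\tag{1.7}$$
This is a pointwise form of the Lyapunov identity of Zelenyak and Matano [Ze68, Ma78]. We will see that it makes $W_u$ holomorphic, up to a homeomorphism of the strip.

**Definition 1.5.** A map is *light* if it is not constant on any nondegenerate continuum. A *lune* is a continuous light map $W:\bar S\to\mathbb C$ which satisfies (1.5) and is open and sense-preserving in the interior. A *reparametrization* is an orientation preserving homeomorphism $h$ of $\bar S$ which fixes $\pm\infty$. It is *marked* if $h(\mathrm i)=\mathrm i$. Two lunes are *equivalent* if they differ by a marked reparametrization.

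**Theorem 1.6.** *Every lune is equivalent to exactly one holomorphic strip, and to $W_u$ for exactly one nonstationary $u\in\mathcal A_f$.*

Lunes are purely topological objects. This is why only the topological type of the meander matters.

We borrow the word "lune" from de Silva, Robbin and Salamon [dSRS14]. For transverse curves on a surface, they match immersed lunes with holomorphic strips of index one. Our lunes may be branched. Parabolic and Cauchy–Riemann equations are known to share a monotonicity of crossing numbers [GhVa09, BGVW15]. They have also been compared through adiabatic limits, on the level of Floer homology [SaWe06]. Here we compare individual solutions and take no limit. The use of zero numbers to embed an attractor in $\mathbb R^n$, as in section 6, goes back to [Br90]. The function theory in sections 4 and 5 adapts classical methods; see [Po92].

Section 2 collects background. In section 3 we show that $W_u$ is a lune and determines the orbit of $u$. Section 4 passes to holomorphic strips, and section 5 counts their intersections. In section 6 we prove that every strip comes from a solution, which completes theorems 1.2 and 1.6. Section 7 proves theorem 1.4. Section 8 treats analytic families and time reversal.

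## 2 Zero numbers and shooting angles

We drop the subscript $f$ where possible. The derivative $u_t$ of a solution, and the difference of two solutions, satisfy a linear equation
$$\psi_t=\psi_{xx}+b\psi_x+c\psi\tag{2.1}$$
with bounded coefficients. The *zero number* $z(\psi)$ counts the sign changes in $x$. We use the following four standard facts. None of them requires hyperbolicity.

**(F1) Sturm property** [An88, Ch98]. Let $\psi\not\equiv0$ solve (2.1) on a rectangle. On each lateral side, assume that $\psi$ either has no zero or satisfies the Neumann condition. After the initial time, $\psi(t,\cdot)$ has finitely many zeros and $z(\psi(t,\cdot))$ is nonincreasing. It drops strictly across each time at which there is a multiple zero. In particular, multiple zeros are isolated in $(t,x)$. Zeros at a Neumann boundary count as multiple.

**(F2) Convergence** [Ze68, Ma78]. There is a strict Lyapunov function, and each $u\in\mathcal A$ converges in $C^1$ to equilibria as $t\to\pm\infty$.

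Backward convergence follows in the same way as forward convergence. If the $\alpha$-limit set were a nontrivial continuum of equilibria, then $u(t,0)$ would cross $v(0)$ infinitely often, for one of them. This forces $z(u(t)-v)\to\infty$. But $z(u(t)-v)$ stays bounded along times at which $u$ approaches another equilibrium.

**(F3) Asymptotics** [He85], [CCH92, appendix B]. Let $\lambda_0>\lambda_1>\dots$ be the eigenvalues of the linearization at $v\in\mathcal E$. The eigenfunction $\varphi_j$ of $\lambda_j$ has $j$ zeros. Let $\psi\not\equiv0$ be the difference of two solutions in $\mathcal A$ which both tend to $v$ as $t\to-\infty$. Then, for some $j$ with $\lambda_j\ge0$,
$$\psi/\|\psi\|\to\pm\varphi_j\ \text{ in }C^1,\qquad \|\psi(t)\|=e^{\lambda_jt+o(|t|)}.$$
In particular $z(\psi(t))=j$ for $t\ll0$. The same holds for $t\to+\infty$, with $\lambda_j\le0$.

**(F4) Invariant manifolds** [He81, CLL91]. Let $v$ have $n$ positive eigenvalues. Its local strong unstable manifold $B\subset\mathcal A$ is an open $n$-ball containing $v$. Orbits in $B$ tend to $v$ exponentially as $t\to-\infty$.

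If $\lambda_n=0$, there is a one-dimensional local center manifold, tangent to $\varphi_n$, which contains all equilibria near $v$. Suppose that on one side of $v$ its flow moves away from $v$. Then the strong unstable fibers over that side form, together with $B$, a topological half-ball $B_+\subset\mathcal A$ of dimension $n+1$ with flat face $B$. Orbits in $B_+\setminus B$ tend to $v$ as $t\to-\infty$, tangentially to $\varphi_n$ and from that side.

Next we express zero numbers by angles. For real $a,a'$, consider
$$\big(\Psi_{0,x}(a)-\Psi_{0,x}(a')\big)/(a-a'),$$
interpreted as the derivative if $a=a'$. This quotient never vanishes and equals $1$ at $x=0$. Let $\Theta(a,a')$ be its continuous argument at $x=1$, starting from $0$ at $x=0$. Then $\Theta\in C^1(\mathbb R^2)$, and
$$\gamma(a)-\gamma(a')\in\mathbb R\,e^{\mathrm i\Theta(a,a')},\qquad \Theta(a,a')<\pi/2.\tag{2.2}$$
The inequality holds because the quotient has the form $y+\mathrm iy_x$, and so crosses the imaginary axis only clockwise. For $v\in\mathcal E$ put $\theta_v:=-\Theta(v(0),v(0))/\pi$. This is the Prüfer angle of the linearization, in clockwise half turns. Sturm–Liouville theory gives
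$$\operatorname{sign}\lambda_j=\operatorname{sign}(\theta_v-j).\tag{2.3}$$

Let $W$ be continuous and satisfy (1.5). Let $I$ be a path in $S$ from the side $x=0$ to the side $x=1$, on which $W\ne\xi_v$. If $W=\gamma(a)$ at the starting point, we define
$$\ell(W,I):=-\tfrac1\pi\big(\Delta_I\arg(W-\xi_v)+\Theta(a,v(0))\big).\tag{2.4}$$
By (2.2) this is an integer. It is therefore unchanged by deformations of $I$ which avoid $W=\xi_v$. We write $I_t$ for the vertical segment of $S$ at time $t$.

**Lemma 2.1.** *If $u(t)-v$ has only simple zeros, then $\ell(W_u,I_t)=z(u(t)-v)$.*

*Proof.* On the triangle $0\le x\le y\le1$, the function
$$\Psi_{x,y}\big(u(t,x)+\mathrm iu_x(t,x)\big)-\Psi_{x,y}\big(v(x)+\mathrm iv_x(x)\big)$$
has no zero. Along the diagonal, its argument changes by $-\pi z(u(t)-v)$. Along the other two sides it changes by $\Theta(u(t,0),v(0))$ and by $\Delta_{I_t}\arg(W_u-\xi_v)$. ∎

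Suppose that $W(-\infty)=\xi_v$, and that $W\ne\xi_v$ for $t\ll0$. We call $\ell(W,I_t)$ the *level* of $W$, and the sign of $W(t+\mathrm i)-\xi_v$ the *sign* of $W$, both for $t\ll0$. Level and sign are invariant under reparametrization.

## 3 From heteroclinic orbits to lunes

We use Stoïlow's theorem [St38] in the following form. A continuous, light, open and sense-preserving map from an oriented surface to $\mathbb C$ is holomorphic for a suitable complex structure, compatible with the orientation. In particular, it is a local homeomorphism outside a discrete set.

**Lemma 3.1.** *If $u\in\mathcal A$ is nonstationary, then $W_u$ is a lune.*

*Proof.* By (F2), $W_u$ extends continuously to $\bar S$. By (F1), $u_t(t,\cdot)$ has finitely many zeros for each $t$, and the zeros of $u_t$ on the two sides of $S$ are isolated.

Fix $\xi\in\mathbb C$, and let $U$ solve (1.3) with data $\xi$ at $x=1$. The solutions of $W_u=\xi$ are the multiple zeros of $u-U$. The profile $u(t,\cdot)-U$ cannot vanish on an interval, for then $u_t$ would vanish there. Each interior point therefore lies in a small rectangle on whose lateral sides $u-U\ne0$. By (F1), the fiber of $\xi$ is discrete in the interior. On the sides of $S$ the fiber is countable, because $u(\cdot,0)$ and $u(\cdot,1)$ are piecewise strictly monotone. Hence $W_u$ is light.

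Let $\zeta_0$ be an interior point. Choose a small disc $D$ around it with $W_u(\zeta_0)\notin W_u(\partial D)$. Let $\Omega$ be the component of $\mathbb C\setminus W_u(\partial D)$ which contains $W_u(\zeta_0)$. The Jacobian (1.7) is nonnegative, and positive on a dense set. By Sard's theorem, $W_u|_D$ attains a regular value in $\Omega$, so its degree over $\Omega$ is positive. Thus $\Omega\subset W_u(D)$, and $W_u$ is open and sense-preserving. ∎

A lune retains no information on the coordinates $t$ and $x$ in its interior. The next result shows that it determines the orbit nevertheless.

**Proposition 3.2.** *Let $u,\tilde u\in\mathcal A$ be nonstationary, and let $W_u=W_{\tilde u}\circ h$ for a reparametrization $h$. Then $u=\tilde u(\cdot+s)$ for some $s\in\mathbb R$.*

*Proof.* Suppose, to the contrary, that $\psi_s(t):=\tilde u(t+s)-u(t)$ is nontrivial for every $s$. The map
$$F(\zeta):=h(\zeta)-\zeta$$
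is real on both sides of $S$. Extend it by reflection, $F(\bar\zeta)=\overline{F(\zeta)}$, to the cylinder $\mathbb C/2\mathrm i\mathbb Z$. Extend $\psi_s$ evenly in $x$. If $F(\zeta)=s$ is real, then $W_u(\zeta)=W_{\tilde u}(\zeta+s)$, so $\zeta$ is a multiple zero of $\psi_s$.

Call $(t,s)$ *regular* if $\psi_s(t)$ has only simple zeros. On the open set of regular pairs, the winding number $\omega(t,s)$ of the loop $x\mapsto F(t+\mathrm ix)-s$ around $0$ is defined and locally constant.

*Step 1. For all $s$, with at most two exceptions, $\omega(t,s)=0$ for large $|t|$.*

Both solutions tend to the same equilibrium $v$ as $t\to-\infty$. Let $k$, $\tilde k$ and $k(s)$ be the zero numbers of $u-v$, $\tilde u-v$ and $\psi_s$ near $-\infty$. Put $k^*=\max(k,\tilde k)$.

Comparison of the rates in (F3) gives $k(s)\le k^*$. If $k\ne\tilde k$, it gives $k(s)=k^*$ for all $s$. If $k=\tilde k$, then $k(s)<k^*$ holds for at most one $s$. Indeed, two such values $s_1<s_2$ would give
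$$\tilde u(t+s_2)-\tilde u(t+s_1)=O(e^{\lambda t})\quad\text{for some }\lambda>\lambda_k\ge0.$$
Summing a geometric series yields $\tilde u(t)-v=O(e^{\lambda t})$, which contradicts (F3).

Let $G$ be the open set of regular pairs with $z(\psi_s(t))=k^*$. Since $z$ never exceeds $k^*$, (F1) shows that $(t,s)\in G$ implies $(t',s)\in G$ for all $t'<t$. The projection of $G$ to the $s$-axis omits at most one point. Above each interval of this projection, $\omega$ is constant. We evaluate the constants in two limits.

* If $k=k^*$, fix $T$ such that $u(T)-v$ has $k^*$ zeros, all simple. Then $(T,s)\in G$ for $s\ll0$. Moreover $\omega(T,s)=0$ for $s\ll0$, because $F$ is bounded on $I_T$.
* If $\tilde k=k^*$, fix $T$ such that $\tilde u(T)-v$ has $k^*$ zeros, all simple. Then $(T-s,s)\in G$ for $s\gg0$. The loop is now $h(T-s+\mathrm ix)-(T+\mathrm ix)$. Its real part is negative for $s\gg0$, because $h$ fixes $-\infty$. So $\omega=0$ again.

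If $k=\tilde k$, both limits are available. Otherwise there is only one interval. In either case $\omega=0$ on $G$.

The end $+\infty$ is treated in the same way. There $k^*$ is the minimum of the two zero numbers, $k(s)\ge k^*$, and the relevant eigenvalues are nonpositive. In particular, each $\psi_s$ has only finitely many multiple zeros.

*Step 2. For all but countably many $s$, every zero of $F-s$ has positive index.*

In the interior, $W_{\tilde u}$ is an orientation preserving local homeomorphism outside a discrete set. On the sides, it is a local diffeomorphism wherever $\tilde u_t\neq0$, again outside a discrete set. We discard the countably many values $s=F(\zeta)$ for which $h(\zeta)$ is an exceptional point.

Let $\zeta_0=t_0+\mathrm ix_0$ be a zero of $F-s$. Mirror images have the same index, so we may assume $0\le x_0\le1$. Put
$$P=\Psi_{x_0,1}^{-1}\circ W_u,\qquad \tilde P=\Psi_{x_0,1}^{-1}\circ W_{\tilde u}.$$
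If $x_0\in\{0,1\}$, both maps are real on that side, and we extend them across it by reflection. In all cases $P=\tilde P\circ h$, and $\tilde P$ is an orientation preserving homeomorphism near $\zeta_0+s$. Such a homeomorphism preserves the winding number of the difference of two loops. Hence $F(\zeta)-s=h(\zeta)-(\zeta+s)$ has the same index at $\zeta_0$ as
$$\tilde P(h(\zeta))-\tilde P(\zeta+s)=P(\zeta)-\tilde P(\zeta+s).$$

The right side is the difference of the images of $(u+\mathrm iu_x)(t,x)$ and $(\tilde u+\mathrm i\tilde u_x)(t+s,x)$ under $\Psi_{x,x_0}$. Deform $\Psi_{x,x_0}$ to the identity through the diffeomorphisms $\Psi_{x,y}$. This shows that the index equals that of $\psi_s+\mathrm i\partial_x\psi_s$.

Compute the latter on a small rectangle around $\zeta_0$, with $\psi_s\ne0$ on the lateral sides. As $x$ increases, $\psi_s+\mathrm i\partial_x\psi_s$ crosses the imaginary axis clockwise at each simple zero. The index is therefore half the number of zeros which $\psi_s$ loses in the rectangle. It is positive by (F1).

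*Step 3.* The indices of the zeros of $F-s$ on the cylinder add up to $\omega(T,s)-\omega(-T,s)$, for large $T$. By steps 1 and 2, $F$ attains only countably many real values. Since $F$ is real and continuous on the side $x=0$, it equals a constant $s$ there. Then $\psi_s(t,0)=0$ for all $t$, which contradicts (F1). ∎

## 4 From lunes to holomorphic strips

Areas of images are counted with multiplicity.

**Lemma 4.1.** *Let $V$ be a continuous map of a closed disc which is light, open and sense-preserving in the interior. Suppose its boundary loop is homotopic to a rectifiable closed curve $c$, within the set $c\cup\mathcal M\cup\mathbb R$. Then the image of $V$ lies in the convex hull of $c$, and its area is at most $\operatorname{length}(c)^2$.*

*Proof.* Outside the closed null set $c\cup\mathcal M\cup\mathbb R$, the number of preimages of $\xi$, with multiplicity, is the winding number of $c$ around $\xi$. This number vanishes outside the convex hull. Since $V$ is open, the first claim follows. The area is the integral of the winding number, that is, $\frac12\operatorname{Im}\oint_c\bar\xi\,d\xi$. This gives the second claim. ∎

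For a lune we take $c$ to be the arc of $\mathcal M$ between the two ends, followed by the real segment back. Since $\mathcal M\cap\mathbb R$ is compact, *all lunes have uniformly bounded image and area.*

We will also use a uniform version of lightness. It follows by taking Hausdorff limits.

**(L)** If $V$ is continuous and light on a compact metric space, then connected sets with small image under $V$ have uniformly small diameter.

A nonconstant holomorphic strip is a lune. Indeed, its interior fibers are discrete, and by reflection it cannot be constant on a boundary arc.

**Lemma 4.2.** *Every lune $W$ is equivalent to exactly one holomorphic strip, which we denote by $\operatorname{hol}W$.*

*Proof.* Stoïlow's theorem makes the interior of $S$ a simply connected Riemann surface, on which $W$ is bounded, holomorphic and nonconstant. By uniformization there is an orientation preserving homeomorphism $k$ from the unit disc $\mathbb D$ to the interior of $S$ such that $w=W\circ k$ is holomorphic. We extend $k$ to the boundary by Carathéodory's method.

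Let $q\in\partial\mathbb D$ and $C_r=\{\zeta\in\mathbb D:|\zeta-q|=r\}$. Since $w$ has finite area, the length of $w(C_r)$ tends to zero along a sequence $r\to0$. By (L), so does the diameter of $k(C_r)$ in the closed disc $\bar S$. The curve $k(C_r)$ accumulates on $\partial\bar S$, so it lies in a small half-disc neighborhood $N$ of a boundary point. The part of the interior of $S$ outside $N$ is connected, contains $k(0)$, and misses $k(C_r)$. Therefore $k$ maps $\{\zeta\in\mathbb D:|\zeta-q|<r\}$ into $N$. It follows that $k$ extends to a continuous surjection $\bar{\mathbb D}\to\bar S$, which maps boundary to boundary.

The fiber of a boundary point is connected. Indeed, it is the nested intersection of the closures of the connected sets $k^{-1}(N)\cap\mathbb D$, for half-discs $N$ around that point. The fiber cannot be an arc, because $w$ would be constant on it. So $k$ is a homeomorphism. Compose it with the conformal map $\bar S\to\bar{\mathbb D}$ which sends $-\infty,+\infty,\mathrm i$ to their preimages under $k$. The result is a marked reparametrization which makes $W$ holomorphic.

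If $w'=w\circ h$ for two nonconstant holomorphic strips, then $h$ is holomorphic outside a discrete set, and hence everywhere. A marked $h$ fixes three boundary points, so it is the identity. ∎

For constants $W\in\mathcal M\cap\mathbb R$ we put $\operatorname{hol}W=W$.

**Lemma 4.3.** *The strips in $\mathcal H_f$ are uniformly Hölder continuous on $S$.*

*Proof.* All values on the side $x=0$ lie in a fixed compact subarc of $\mathcal M$. On this subarc, arc length is comparable to distance.

Fix $\zeta_0\in S$. For $r<1/2$, the set $D_r=\{\zeta\in S:|\zeta-\zeta_0|\le r\}$ meets at most one side of $S$. Let $A(r)$ be the area of $w$ on $D_r$. Let $L(r)$ be the length of the image of the circular part of $\partial D_r$. If this part is not a closed curve, join the end points of its image within $\mathcal M$ or within $\mathbb R$. We obtain a closed curve of length at most $CL(r)$. Lemma 4.1 and the Cauchy–Schwarz inequality give
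$$\operatorname{diam}w(D_r)\le CL(r),\qquad A(r)\le C^2L(r)^2,\qquad L(r)^2\le2\pi rA'(r)$$
for almost every $r$. Since the total area is uniformly bounded, integration yields $A(r)\le C'r^{2\alpha}$, with $\alpha=1/(4\pi C^2)$. For $r<1/4$, some $r'\in(r,2r)$ then has $L(r')\le C''r^\alpha$. Hence $\operatorname{diam}w(D_r)\le CC''r^\alpha$. ∎

**Lemma 4.4.** *Let $V_\nu$ and $V$ be lunes, or constants in $\mathcal M\cap\mathbb R$. If $V_\nu\to V$ locally uniformly on $S$, then $\operatorname{hol}V_\nu\to\operatorname{hol}V$.*

*Proof.* Write $V_\nu=w_\nu\circ h_\nu$, with $w_\nu=\operatorname{hol}V_\nu$ and $h_\nu$ marked. By lemma 4.3, every subsequence has a further subsequence along which $w_\nu\to w$, locally uniformly on $S$. We have to identify $w$.

The limit is holomorphic, so it is constant or light. It is bounded, uniformly continuous and of finite area. Its translates to either end therefore accumulate only at constants. Thus
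$$\operatorname{diam}w(I_t)\to0,\qquad\operatorname{diam}V(I_t)\to0,\qquad\text{as }t\to\pm\infty.\tag{4.1}$$

Suppose $V$ is constant. The arcs $h_\nu(I_0)$ join $\mathrm i$ to the opposite side, and their images under $w_\nu$ shrink to a point. By (L), $w$ is not light, so it is constant. The same argument applies with $V$ and $w$ interchanged. Since $V(\mathrm i)=w(\mathrm i)$, the two constants agree.

Now let both maps be light, and put $R_T=\{\zeta\in S:|t|\le T\}$. Suppose the sets $h_\nu(R_T)$ are not uniformly bounded, say to the right. They contain $\mathrm i$. So for each $t>0$, and infinitely many $\nu$, the arc $h_\nu^{-1}(I_t)$ meets $R_T$. This arc joins the two sides of $S$, and hence has a subarc in $R_{T+1}$ of diameter at least $1$. The image of the subarc under $V_\nu$ lies in $w_\nu(I_t)$. For large $t$ and $\nu$, this contradicts (4.1) and property (L) of $V$ on $R_{T+1}$.

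Hence the maps $h_\nu$ are locally uniformly bounded. Property (L) of $w$ now shows that they are locally equicontinuous. By symmetry, the same holds for $h_\nu^{-1}$. A subsequence therefore converges to a homeomorphism $h$ of $S$, which extends to a marked reparametrization with $V=w\circ h$. Thus $w\in\mathcal H_f$ and $w=\operatorname{hol}V$. ∎

We now define
$$\Phi:\mathcal A_f\to\mathcal H_f,\qquad\Phi(u):=\operatorname{hol}W_u.$$

**Proposition 4.5.** *The map $\Phi$ is continuous and injective. It maps orbits onto orbits and preserves the direction of time.*

*Proof.* Convergence in $\mathcal A$ implies locally uniform convergence of the maps $W_u$. So $\Phi$ is continuous by lemma 4.4.

Let $u$ be nonstationary and $W_u=w\circ h$, with $w=\Phi(u)$. Write $h(s+\mathrm i)=\tau(s)+\mathrm i$. Then $\tau$ is an increasing homeomorphism of $\mathbb R$ with $\tau(0)=0$. By uniqueness in lemma 4.2,
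$$\Phi\big(u(\cdot+s)\big)=w\big(\cdot+\tau(s)\big).\tag{4.2}$$
This proves the claims on orbits.

If $\Phi(\tilde u)=w$, then $\tilde u=u(\cdot+s)$ by proposition 3.2. A nonconstant strip with limits at the ends is not periodic, so (4.2) gives $s=0$. Distinct equilibria give distinct constants. ∎

## 5 Intersections of holomorphic strips

Let $\mathcal H(v)$ denote the set of strips with $w(-\infty)=\xi_v$, including the constant. The following lemma replaces (F1) and (F3) for holomorphic strips. It does not require the meander to be transverse to the axis.

**Lemma 5.1.** *For any distinct $w,w'\in\mathcal H(v)$ there is an integer $d=d(w,w')$, with $0\le d\le\theta_v$, such that:*

1. *$w-w'$ has at most $d$ zeros on the side $x=1$;*
2. *$|w-w'|=\exp\big(\pi(\theta_v-d)t+o(|t|)\big)$ as $t\to-\infty$, uniformly in $x$;*
3. *if $w'=\xi_v$, then $d$ is the level of $w$.*

*Proof.* On the side $x=0$ write $w(t)=\gamma(a(t))$ and $w'(t)=\gamma(a'(t))$. Put $\vartheta(t)=\Theta(a(t),a'(t))$. By lemma 4.3, $\vartheta$ is uniformly Hölder continuous. It has limits $\vartheta_\pm$ at $\pm\infty$, with
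$$\vartheta_-=-\pi\theta_v,\qquad\vartheta_+<\pi/2.$$

Let $E$ be a holomorphic function whose imaginary part is the bounded harmonic function with boundary values $\vartheta$ on $x=0$ and $0$ on $x=1$. By Privalov's theorem on conjugate functions, $E$ is continuous on $S$, with uniformly bounded oscillation on unit squares. As $t\to\pm\infty$ we have $\operatorname{Im}E\to(1-x)\vartheta_\pm$, and hence $E'(t+\mathrm i/2)\to-\vartheta_\pm$. Therefore
$$\operatorname{Re}E=-\vartheta_\pm t+o(|t|),\quad\text{uniformly in }x.\tag{5.1}$$

By (2.2), the function $(w-w')e^{-E}$ is real on both sides of $S$. Reflection extends it to an entire function of period $2\mathrm i$. By (5.1), it grows at most exponentially. It is thus a real Laurent polynomial in $e^{-\pi\zeta}$:
$$w-w'=e^{E}\sum_{j=l}^{d}c_je^{-j\pi\zeta},\qquad c_lc_d\ne0.\tag{5.2}$$

Now use that $w-w'$ is bounded. At $+\infty$, this requires $-\vartheta_+-\pi l\le0$. So $l>-1/2$, that is, $l\ge0$. The sum is therefore a polynomial of degree $d$ in $e^{-\pi\zeta}$, which proves (1). At $-\infty$, (5.1) and (5.2) give (2), and boundedness requires $d\le\theta_v$.

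Finally, for $t\ll0$ the argument of $e^E$ changes by $-\vartheta(t)$ along $I_t$, and that of the sum changes by $-\pi d$. With (2.4) this proves (3). ∎

The bound $l\ge0$ comes from $\Theta<\pi/2$. It is the counterpart, for strips, of the Morse property of Sturm meanders.

## 6 From holomorphic strips to heteroclinic orbits

By lemma 5.1, the level of a nonconstant strip in $\mathcal H(v)$ is at most $\theta_v$. By (2.3), equality can only occur if $v$ is not hyperbolic. We first show that in this case the strip detects the direction of the center flow. We label the two sides of the center manifold by the sign of $u(1)-v(1)$.

**Lemma 6.1.** *Suppose $w\in\mathcal H(v)$ has level $n=\theta_v$ and sign $\delta\in\{\pm1\}$. Then the center manifold of $v$ has no equilibria near $v$ on the side $\delta$, and its flow on that side moves away from $v$.*

*Proof.* Since $\theta_v$ is an integer, $\mathcal M$ is tangent to the axis at $\xi_v$. Near this point it is a graph $\xi_v+r+\mathrm i\eta(r)$ with $\eta(0)=\eta'(0)=0$.

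Fix $t_0\ll0$, and write $w(t_0)=\gamma(a)$. Let $c$ be the loop which runs from $\xi_v$ along $\mathcal M$ to $\gamma(a)$, then along $w(I_{t_0})$, and back to $\xi_v$ along the axis. By (2.4), the argument of $w-\xi_v$ changes by $-\Theta(a,v(0))-n\pi$ along $I_{t_0}$. This number is close to zero. Hence $\gamma(a)$ lies over the half-axis $\delta r>0$. Moreover, outside a small disc $D$ around $\xi_v$, the path $w(I_{t_0})$ is homotopic to a vertical segment from $\gamma(a)$ to the axis, followed by a piece of that half-axis.

In $D$, the winding number of $c$ is therefore
$$-\operatorname{sign}(\delta\eta(r))\tag{6.1}$$
at points strictly between the graph and the half-axis $\delta r>0$. It is zero at all other points off the two curves. Let $\Omega\subset D$ be the open set where it equals $+1$.

Off the two curves, this winding number counts the preimages under $w$ in the half-strip $t\le t_0$. Choose $t_1\ll t_0$. The image of the open half-strip $t<t_1$ is an open subset of $D$. It lies in $\bar\Omega$, and hence in $\Omega$. It is also connected and accumulates at $\xi_v$. Its projection to the $r$-axis is thus an interval with end point $0$, and
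$$\delta\eta(r)<0\quad\text{for all small }\delta r>0.\tag{6.2}$$
In particular there are no equilibria near $v$ on the side $\delta$.

Suppose that a center orbit $u$ on this side tends to $v$ as $t\to+\infty$. It is tangent to $\varphi_n$, so lemma 2.1 gives $\ell(W_u,I_t)=n$ for large $t$. The computation (6.1) then applies to $W_u$ on a half-strip $t\ge t_2$. The boundary loop of that half-strip has the opposite orientation. By (6.2), the degree of $W_u$ is $-1$ on a nonempty open set. This contradicts (1.7). So the center flow moves away from $v$. ∎

**Proposition 6.2.** *The map $\Phi:\mathcal A_f\to\mathcal H_f$ is surjective.*

*Proof.* Let $w\in\mathcal H(v)$ be nonconstant. Since $\Phi$ maps orbits onto orbits, it suffices to show that one translate $w_T=w(\cdot-T)$ lies in $\Phi(\mathcal A)$. Note that $w_T\to\xi_v$ as $T\to\infty$.

Let $n$ be the number of positive eigenvalues at $v$. By (2.3), this is the number of integers $j$ with $0\le j<\theta_v$. Fix times $t_0<t_1<\dots<t_n$, and define
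$$e(y)=\big(y(t_1+\mathrm i),\dots,y(t_n+\mathrm i)\big)\in\mathbb R^n,\qquad e_0(y)=y(t_0+\mathrm i),\qquad y\in\mathcal H(v).$$

Call $y\in\mathcal H(v)$ *fast* if it is constant or has level less than $\theta_v$. By lemma 5.1, this means that $y-\xi_v$ decays exponentially at $-\infty$. The difference of two distinct fast strips then decays exponentially as well, so they have $d\le n-1$. By lemma 5.1(1), *the map $e$ is injective on fast strips.*

Let $B$ be the strong unstable ball of (F4). By (F3) and lemma 2.1, the lunes of its nonstationary points have level at most $n-1$. Levels are invariant under reparametrization, so $\Phi(B)$ consists of fast strips. Hence $e\circ\Phi:B\to\mathbb R^n$ is continuous and injective. By invariance of domain, it is a homeomorphism onto an open neighborhood $N$ of $e(\xi_v)$.

*Case 1: $w$ is fast.* For large $T$ we have $e(w_T)\in N$. Injectivity of $e$ gives $w_T\in\Phi(B)$.

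*Case 2: $w$ has level $\theta_v=n$ and sign $\delta$.* For $y\in\mathcal H(v)$ with $e(y)\in N$, let $\hat y$ be the unique strip in $\Phi(B)$ with $e(\hat y)=e(y)$. It depends continuously on $y$. Put
$$\mathbf e(y)=\big(e(y),\ \delta(e_0(y)-e_0(\hat y))\big)\in\mathbb R^{n+1}.$$
Any two distinct strips in $\mathcal H(v)$ have $d\le n$, so $\mathbf e$ is injective. Its last coordinate vanishes on $\Phi(B)$.

We claim that the last coordinate is positive if $y$ has level $n$ and sign $\delta$. By lemma 5.1(2), $y-\xi_v$ decays subexponentially at $-\infty$, whereas $\hat y-\xi_v$ decays exponentially. So $y-\hat y$ has sign $\delta$ on the side $x=1$, for $t\ll0$. It has at most $n$ zeros on that side, and these are $t_1,\dots,t_n$. Hence it still has sign $\delta$ at $t_0$, as claimed.

By lemma 6.1 and (F4), there is a half-ball $B_+$ on the side $\delta$. By lemma 2.1, the strips in $\Phi(B_+\setminus B)$ have level $n$ and sign $\delta$. Near $v$, the map $\mathbf e\circ\Phi$ is thus a continuous injection of $B_+$ into $\mathbb R^n\times[0,\infty)$. It sends the face $B$ into the boundary and the rest into the interior. Double source and target along their boundaries and apply invariance of domain. We find that the image contains a neighborhood of $\mathbf e(\xi_v)$ in the half-space.

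For large $T$, the point $\mathbf e(w_T)$ lies in this neighborhood, by the claim. Injectivity of $\mathbf e$ gives $w_T\in\Phi(B_+)$. ∎

*Proof of theorems 1.2 and 1.6.* By propositions 4.5 and 6.2, $\Phi$ is a continuous bijection from a compact space to a Hausdorff space. It is therefore a homeomorphism, and by proposition 4.5 it is an orbit equivalence. Theorem 1.6 follows from the bijectivity of $\Phi$ and lemma 4.2. ∎

## 7 From meanders to orbit equivalence

We first show that the data in theorem 1.4 determine the meander up to homeomorphism. Consider properly embedded oriented lines $\Gamma\subset\mathbb C$ which meet $\mathbb R$ in a compact set, start in the lower half-plane, and end in the upper half-plane. Our meanders are of this kind, because $\gamma(a)=a(\cosh1+\mathrm i\sinh1)$ for large $|a|$.

**Lemma 7.1.** *Let $\Gamma,\Gamma'$ be two such lines. Let $\beta:\Gamma\cap\mathbb R\to\Gamma'\cap\mathbb R$ be a bijection which preserves the order along the axis and the order along the lines. Assume that corresponding components of $\Gamma\setminus\mathbb R$ and $\Gamma'\setminus\mathbb R$ lie in the same half-plane. Then $\beta$ extends to an orientation preserving homeomorphism $H$ of $\mathbb C$ with $H(\mathbb R)=\mathbb R$ and $H(\Gamma)=\Gamma'$.*

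*Proof.* An order isomorphism between compact subsets of a line extends to an increasing homeomorphism of the line. Applying this to the axis and to $\Gamma$, we obtain a homeomorphism $H:\mathbb R\cup\Gamma\to\mathbb R\cup\Gamma'$. It fixes $\infty$ on the Riemann sphere.

Consider the upper half-plane. The components of $\Gamma\setminus\mathbb R$ in it are disjoint crosscuts, one of which ends at $\infty$. If there are infinitely many, their diameters tend to zero. Each bounded crosscut cuts off a Jordan domain above an interval of the axis. To the unbounded crosscut we assign the domain on its right. Any two of these domains are nested or disjoint, according to the position of their intervals. Hence $H$ preserves the nesting relation.

From each domain, and from the half-plane itself, remove the closures of the maximal proper subdomains. These exist because the diameters tend to zero. What remains is a Jordan domain, whose boundary arises by replacing the maximal subintervals by their crosscuts. These *faces* are the components of the complement of $\Gamma$ in the half-plane. The map $H$ sends face boundaries onto face boundaries, bijectively. Extend it over each face by the Schoenflies theorem, and do the same in the lower half-plane.

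For both lines, only finitely many faces exceed any given spherical diameter. The extension is therefore a continuous bijection of the sphere. It preserves the direction of the axis and each half-plane, and hence the orientation. ∎

*Proof of theorem 1.4.* Suppose $\beta$ preserves the gap signs. Lemma 7.1 provides $H$ with $H(\mathcal M_f)=\mathcal M_g$, $H(\mathbb R)=\mathbb R$ and $H(\xi_v)=\xi_{\beta(v)}$. Composition with $H$ is a bijection from the equivalence classes of lunes of $f$ to those of $g$. By theorem 1.6,
$$u\ \longmapsto\ \Phi_g^{-1}\big(\operatorname{hol}(H\circ W_u)\big)$$
is a bijection $\mathcal A_f\to\mathcal A_g$ which extends $\beta$. It is continuous by lemma 4.4, and hence a homeomorphism. As in (4.2), moving forward along an orbit just moves the marked point of the lune forward along the side $x=1$. So we have an orbit equivalence.

Conversely, let $v<_0v'$ be a gap of sign $\varepsilon$. The arc of $\mathcal M$ from $\xi_v$ to $\xi_{v'}$, together with the real segment back, is a Jordan curve. A homeomorphism from $\bar S$ onto the enclosed disc provides a lune. This lune runs from $\xi_v$ to $\xi_{v'}$ if the curve is positively oriented, and in the opposite direction otherwise. The Lyapunov function excludes connections in both directions. By theorem 1.6, therefore,
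$$v\leadsto v'\iff\varepsilon\cdot\big(v'(1)-v(1)\big)<0.$$
The flow and the boundary orders thus determine every gap sign. ∎

## 8 Analytic families and time reversal

Theorem 1.4 shows that, in any codimension, a bifurcation of the attractor must change the boundary orders or the gap signs. It also rules out moduli, in the following sense.

**Corollary 8.1.** *For each $N$, the Sturm attractors with $N$ equilibria, hyperbolic or not, fall into finitely many orbit equivalence classes.*

*Moreover, let $f(x,u,p;\mu)$ be real analytic. Assume that (1.2) holds uniformly for $\mu$ in a compact set $\Lambda\subset\mathbb R^m$. Then the attractors of $f(\,\cdot\,;\mu)$, $\mu\in\Lambda$, fall into finitely many orbit equivalence classes.*

*Proof.* There are at most $N!\,2^{N-1}$ choices of boundary orders and gap signs. This proves the first claim.

In the analytic family, the zeros $(a,\mu)$ of $\operatorname{Im}\gamma(a;\mu)$ with $\mu\in\Lambda$ form a compact set. Near this set the cut-off plays no role, so $\operatorname{Im}\gamma$ is analytic there. For fixed $\mu$ it cannot vanish on an interval: a maximal such interval would be compact, and would extend past its end points by analyticity. The Weierstrass preparation theorem and compactness now bound the number of equilibria uniformly on $\Lambda$. ∎

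Fiedler and Rocha found a surprising time reversibility in the connection graphs of certain meanders with three noses [FiRo23]. Lunes provide a general mechanism of time reversal, namely reflection of the meander.

**Corollary 8.2.** *Let $f$ have $N$ equilibria, all hyperbolic, with Morse indices $i(v)$. Let $m\ge\max i(v)$ be odd. Then there are a dissipative $g$ with $N+2m$ equilibria, all hyperbolic, and an embedding $R:\mathcal A_f\to\mathcal A_g$ which maps orbits onto orbits and reverses the direction of time. The Morse indices satisfy $i(Rv)=m-i(v)$. The image consists of the equilibria $Rv$ and all heteroclinic orbits between them.*

*Proof.* We use the following facts [FuRo91, FiRo99]. Along the meander, the Morse index starts at $0$, at the leftmost crossing, and ends at $0$, at the rightmost crossing. It increases by one along each arc turning right and decreases by one along each arc turning left. Conversely, any transverse meander which starts and ends at its extreme crossings, and for which this rule gives nonnegative numbers, has the permutation of some dissipative nonlinearity with hyperbolic equilibria.

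By lemma 7.1 we may draw $\mathcal M_f$ with semicircles and two vertical rays. Let $\xi_1$ and $\xi_N$ be the extreme crossings, and let $D$ be the closed disc with diameter $[\xi_1,\xi_N]$. Reflect the meander in the axis and delete the two rays. Choose new real points
$$p_m<\dots<p_1<\xi_1,\qquad\xi_N<q_1<\dots<q_m.$$
Attach two spirals, with semicircles in alternating half-planes:
$$p_m,\ q_{m-1},\ p_{m-2},\ \dots,\ p_1,\ \xi_1\qquad\text{and}\qquad\xi_N,\ q_1,\ p_2,\ q_3,\ \dots,\ q_m.$$
The first spiral arrives at $p_m$ by a ray from below. The second begins with a lower arc, and leaves $q_m$ by a ray going up.

The new arcs do not cross, and they meet $D$ only in $\xi_1$ and $\xi_N$. The first spiral turns right $m$ times, and the second turns left $m$ times. Reflection has interchanged left and right along the old arcs. The new curve $\Gamma$ therefore has the Morse numbers $0,\dots,m-1$ on each spiral, and $m-i(v)$ at the old crossings. Choose $g$ with the permutation of $\Gamma$, and identify $\mathcal M_g$ with $\Gamma$ by lemma 7.1.

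For a lune $W$ of $f$, put
$$W^*(t+\mathrm ix)=\overline{W(-t+\mathrm ix)}.$$
The two reflections together preserve orientation, interchange the ends, and fix the marked point. Lemma 4.1 applies equally to curves made of semicircles and rays. It confines to $D$ all lunes of $f$, and all lunes of $\Gamma$ with both ends at old crossings. Hence $W\mapsto W^*$ is a bijection between these two sets of lunes. By theorem 1.6 and lemma 4.4, the map
$$R(u)=\Phi_g^{-1}(\operatorname{hol}W_u^*)$$
has all the stated properties. ∎

We close with two questions which the present paper does not settle. Our equivalences reparametrize time, and we do not know when they can be improved to conjugacies in the presence of degenerate equilibria. Also, we have not determined which boundary orders and gap signs occur beyond the hyperbolic case of [FiRo99]. By theorem 1.4, this realization problem for the ODE (1.3) is all that remains in order to list every Sturm attractor up to orbit equivalence.
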